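\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:volumes}}
\newtheorem*{corblank}{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Large volume Berge knots from a single octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker's theorem that the fibers of the trefoil and of the figure eight knot carry hyperbolic knots of arbitrarily large volume. The knots come from surgery on links whose complements, once the fibered knot is also removed, are cyclic covers of a manifold made of one ideal octahedron. The result then follows from Thurston's Hyperbolic Dehn Surgery Theorem.
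\end{abstract}

\maketitle

\section{Introduction}

Berge \cite{berge} lists twelve families of knots in $S^3$ with lens space surgeries. Up to mirror image, family (VII) consists of the essential simple closed curves on the fiber of the trefoil, and family (VIII) of those on the fiber of the figure eight knot. Baker showed that volume is bounded on the other ten families \cite{bakerII} and unbounded on these two \cite[Theorem 4.1]{bakerI}.

We give a short proof of the second result.

\begin{mainthm}
Let $J$ be the trefoil or the figure eight knot. For every $V>0$, some essential simple closed curve on the fiber of $J$ is a hyperbolic knot in $S^3$ of volume greater than $V$.
\end{mainthm}

Dehn filling does not increase simplicial volume \cite[\S6.5]{thurston}, so one recovers Baker's corollary.

\begin{corblank}
The complements of the Berge knots are not all Dehn fillings of one link complement.
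\end{corblank}

Baker obtains his knots by surgery on a link $L$ made of curves on parallel fibers. So do we, with a different choice of basis on the fiber. The difficulty is to show that $L$ is hyperbolic and has large volume. In \cite{bakerI} this is done by passing to the quotient by a strong involution and isotoping the resulting tangle, in several cases, until it matches the tangle of a chain link. The proof then appeals to Neumann and Reid's classification of hyperbolic chain links \cite{neumannreid} and to Adams' volume bound \cite{adams}.

None of these steps is needed here. Both monodromies differ from a quarter turn of the square torus by Dehn twists along one curve, and the difference disappears when that curve is drilled out. Hence $S^3-(J\cup L)$ is a cyclic cover of one fixed manifold $W$. The meridian of $J$ projects to a long curve in a cusp of $W$, so Thurston's theorem lets us fill $J$ back in. The same argument serves for both knots $J$.

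\subsection{Earlier work}
The cancelling twists of Section~\ref{sec:surgery} are Baker's idea \cite[Proposition 3.1]{bakerI}. The manifold $W$ is the Whitehead link complement, although we do not use this. The octahedron between two curves on a once-punctured torus is well known; see Pinsky, Purcell and Rodr\'{\i}guez-Migueles \cite[Lemma 4.1]{ppr}. The closest result to our Theorem~\ref{thm:cover} is due to Le \cite{le}, who shows that the complements of the arithmetic links of \cite{ppr} in the trefoil complement cyclically cover the Whitehead link complement. Le leaves the trefoil drilled out and refers to \cite{bakerI} for the volumes of Berge knots. Lifting hyperbolic structures from orbifold fillings of the Whitehead link is how Neumann and Reid study chain links \cite{neumannreid}. Our contribution is to apply these ideas directly to the two fibrations, which removes the passage through tangles and chain links. No result of these papers is assumed below.

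\section{Definitions}

\subsection{The once-punctured torus}\label{sec:torus}
Let $T=(\R^2-\Z^2)/\Z^2$, viewed as the unit square with its corners removed and opposite sides identified. Let $a$ and $b$ be the curves $y=1/2$ and $x=1/2$. Orientation preserving mapping classes of $T$ are determined by their matrices on $H_1(T)=\Z^2$. The quarter turn $\rho(x,y)=(1-y,x)$ has order four and exchanges $a$ and $b$. Let $\alpha$ be a Dehn twist about $a$, with its direction chosen so that
\[
\alpha=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\alpha^t\rho=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
\]

In their standard forms, the monodromies of the trefoil and the figure eight knot are
$\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
of traces $t=1$ and $t=3$. Let $P$ be either matrix and let $v=(0,1)$. Then $(Pv,-v)$ is a basis of $\Z^2$, and since $P^2=tP-I$, the matrix of $P$ in this basis is $\alpha^t\rho$. Mirror images have equal volume, so we may ignore orientations and take the monodromy of $J$ to be
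\[
\eta=\alpha^t\rho,\qquad t\in\{1,3\}.
\]

\subsection{Dehn filling}
A manifold or orbifold is \emph{hyperbolic} if it has a complete hyperbolic metric of finite volume. Let $C$ be a cusp torus of a $3$-manifold $X$, and write a nonzero class $\gamma\in H_1(C)$ as $d\gamma_0$ with $\gamma_0$ primitive and $d\geq1$. The filling $X(\gamma)$ is the orbifold obtained by attaching a solid torus with meridian $\gamma_0$ whose core has cone angle $2\pi/d$. For $d=1$ this is ordinary Dehn filling.

We use the Hyperbolic Dehn Surgery Theorem in the following form \cite[\S\S5.8, 6.5]{thurston}. See also \cite[Appendix B]{boileauporti} and \cite{dunbarmeyerhoff} for orbifold fillings, and \cite{neumannzagier} for volumes.

\begin{thm}[Thurston]\label{thm:thurston}
Let $C_1,\dots,C_k$ be some of the cusp tori of an orientable hyperbolic $3$-manifold $X$, and let $V<\vol(X)$. There are finite sets $E_j\subset H_1(C_j)$ such that $X(\gamma_1,\dots,\gamma_k)$ is hyperbolic with volume greater than $V$ whenever $\gamma_j\notin E_j$ for all $j$.
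\end{thm}

\subsection{Dehn twists}
Let $c$ be a simple closed curve on an oriented surface $F$ in an oriented $3$-manifold, and let $\tau$ be a Dehn twist of $F$ about $c$. Let $\mu$ be the meridian of $c$ and $\lambda$ the longitude given by $F$. The following observation goes back to Lickorish \cite{lickorish}.

\begin{lemma}\label{lem:twist}
Cutting along $F$ and regluing by $\tau^r$ is Dehn surgery on $c$ with slope $\mu\pm r\lambda$, and $c$ is the core of the new solid torus. In particular the complements of $c$ before and after regluing are homeomorphic, by a map that is the identity outside a small neighborhood of $c$.
\end{lemma}

\begin{proof}
Let $R\subset F$ be an annulus about $c$ that supports $\tau$. Nothing changes outside the solid torus $R\times[-\delta,\delta]$. Its two halves are reassembled into a solid torus with core $c$. If $s$ is a spanning arc of $R$, the new meridian disk is $(s\times[-\delta,0])\cup(\tau^r(s)\times[0,\delta])$, whose boundary is $\mu\pm r\lambda$.
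\end{proof}

\section{A surgery description of knots on the fiber}\label{sec:surgery}

From now on $n$ is a positive even integer and $N=2n+1$, so that $N\equiv1\pmod 4$. For a homeomorphism $\varphi$ of $T$, put
\[
M_\varphi=T\times[-n,n+1]\,\big/\,(x,n+1)\sim(\varphi(x),-n).
\]
By Section~\ref{sec:torus}, we may identify $M_\eta$ with $S^3-J$, fiber by fiber. Let $c_i=a$ for $i$ even and $c_i=b$ for $i$ odd, and define
\[
L_i=c_i\times\{i\},\qquad L(N)=\bigcup_{i=-n}^{n}L_i\subset M_\eta\subset S^3.
\]
Let $\mu_i$ be the meridian of $L_i$ and $\lambda_i$ the longitude given by its fiber.

\begin{prop}\label{prop:surgery}
For each integer $r$ there is a surgery on the components $L_i$, $i\ne0$, with slopes $\mu_i\pm r\lambda_i$, that yields $S^3$ and takes $L_0$ to an essential simple closed curve $K_r$ on the fiber of $J$.
\end{prop}

\begin{proof}
Let $\tau_i=\tau_{-i}$ be a Dehn twist about $c_i=c_{-i}$. For $0<|i|\leq n$, cut along $T\times\{i\}$ and reglue the lower side to the upper side by $\tau_i^{r}$ if $i<0$ and by $\tau_i^{-r}$ if $i>0$. By Lemma~\ref{lem:twist} this is a surgery of the stated kind.

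All the cuts lie inside a product region $T\times I$ slightly larger than $T\times[-n,n]$, and they divide it into layers. Read upwards, the gluing maps below level $0$ compose to $g=\tau_1^r\circ\cdots\circ\tau_n^r$, and those above level $0$ compose to $g^{-1}$. On each layer, apply the inverse of the composite of the gluing maps below that layer. This defines a homeomorphism from the reglued region to $T\times I$. It is the identity on the top layer, on the bottom layer, and near the puncture, so it extends by the identity over the rest of $S^3$. It takes $L_0$ to $K_r=g^{-1}(a)\times\{0\}$.
\end{proof}

\section{Volumes}

\begin{thm}\label{thm:volumes}
Let $J$ be the trefoil or the figure eight knot. For every $V>0$, some essential simple closed curve on the fiber of $J$ is a hyperbolic knot in $S^3$ of volume greater than $V$.
\end{thm}

The proof uses Corollary~\ref{cor:hyperbolic}, established in the next section: for large $N$, the manifold $S^3-L(N)$ is hyperbolic with volume greater than $3N$.

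\begin{proof}
Fix $N$ so that $S^3-L(N)$ is hyperbolic with volume greater than $V$. By Proposition~\ref{prop:surgery}, $S^3-K_r$ is the filling of this manifold along the slopes $\mu_i\pm r\lambda_i$, $i\neq0$. For large $r$ these classes lie outside the finite sets of Theorem~\ref{thm:thurston}. Then $K_r$ is hyperbolic with volume greater than $V$.
\end{proof}

\section{Coverings of link complements}

Let
\[
\widetilde W=(T\times\R)-\bigcup_{i\in\Z}c_i\times\{i\},
\qquad \sigma(x,z)=(\rho(x),z-1).
\]
Since $\rho$ exchanges $a$ and $b$, the map $\sigma$ preserves $\widetilde W$. Put $W=\widetilde W/\langle\sigma\rangle$. This orientable manifold depends on neither $N$ nor $J$. Let $C$ be its cusp torus at the puncture of $T$. The \emph{degree} of a loop in $W$ is its degree under the height map $z\colon W\to\R/\Z$.

\begin{thm}\label{thm:cover}
There is an $N$-fold covering $p\colon S^3-(J\cup L(N))\to W$. The preimage of $C$ is the cusp torus of $J$, and the image of the meridian of $J$ has degree $\pm N$.
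\end{thm}

\subsection{Proof of Theorem~\ref{thm:cover}}

\begin{proof}
As $N\equiv1\pmod4$, we have $\sigma^N(x,z)=(\rho(x),z-N)$. So the $N$-fold cover $\widetilde W/\langle\sigma^N\rangle$ of $W$ is $M_\rho-\bigcup_{|i|\le n}L_i$, and the preimage of $C$ is the cusp torus of $M_\rho$.

Since $\eta=\alpha^t\rho$, we obtain $M_\eta$ from $M_\rho$ by cutting along $T\times\{-n\}$ and regluing by $\alpha^t$. As $n$ is even, $\alpha$ is a twist about the component $L_{-n}=a\times\{-n\}$. By Lemma~\ref{lem:twist}, the cover is therefore homeomorphic to $M_\eta-L(N)=S^3-(J\cup L(N))$, by a map that is the identity near the puncture. This gives $p$.

The meridian of $J$ runs once around the base circle $\R/N\Z$ of $M_\eta$, so its image runs $N$ times around $\R/\Z$.
\end{proof}

\subsection{Hyperbolicity of $W$ and of the links $L(N)$}

\begin{lemma}\label{lem:octahedron}
The manifold $W$ is hyperbolic. Its volume is $3.66\ldots$, that of a regular ideal octahedron.
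\end{lemma}

\begin{proof}
To build $W$, take the cube $[0,1]^3$ and delete six disjoint segments from its boundary. These are the vertical edges over $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, which we label $1,2,3,4$, and the midlines
\[
A=\{y=1/2,\ z=0\},\qquad B=\{x=1/2,\ z=1\}.
\]
Then glue opposite sides by translation, and glue the top to the bottom by $\rho$.

Shrink each deleted segment to an ideal vertex. Each side of the cube becomes one triangle, and the top and bottom become two triangles each. The result is an ideal octahedron with poles $A,B$ and equator $1234$. The face pairings, with vertices matched in the order written, are
\[
B12\to B43,\qquad A14\to A23,\qquad B41\to A12,\qquad B23\to A34.
\]
The first two come from the translations and the last two from $\rho$. The twelve edges thus fall into three classes of four:
\[
\{A1,A2,B1,B4\},\qquad \{A3,A4,B2,B3\},\qquad \{12,23,34,41\}.
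\]

Make the octahedron regular and the face pairings isometries. The dihedral angles are $\pi/2$, so the angle around each edge is $2\pi$. Choose small horoballs at the six vertices, invariant under all symmetries of the octahedron. They meet all the faces in the same symmetric pattern, so the pairings match them up. Hence there is no shearing along the edges, and the horospherical squares close up into Euclidean tori. The hyperbolic structure is therefore nonsingular and complete.
\end{proof}

\begin{cor}\label{cor:hyperbolic}
For all large $N\equiv1\pmod 4$, the manifold $S^3-L(N)$ is hyperbolic with volume greater than $3N$.
\end{cor}

\begin{proof}
Let $\gamma_N\in H_1(C)$ be the image under $p$ of the meridian of $J$. These classes have degrees $\pm N$, so they are pairwise distinct. By Lemma~\ref{lem:octahedron} and Theorem~\ref{thm:thurston}, for large $N$ the orbifold $W(\gamma_N)$ is hyperbolic with volume greater than $3$.

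The covering $p$ extends over the fillings. Indeed, let $\Lambda=H_1(C)$, and let $\Lambda'\subset\Lambda$ be the subgroup of index $N$ corresponding to the cusp torus of $J$. The orbifold solid torus attached to $C$ has fundamental group $\Lambda/\langle\gamma_N\rangle$. The meridian $\gamma_N$ is primitive in $\Lambda'$, so the subgroup $\Lambda'/\langle\gamma_N\rangle\cong\Z$ is torsion free. The corresponding cover is thus a nonsingular solid torus, bounded by the cusp torus of $J$ and with the same meridian as $J$. Attaching it restores $J$, and we obtain an $N$-fold orbifold covering
\[
S^3-L(N)\longrightarrow W(\gamma_N).
\]
The hyperbolic metric lifts, and its volume is multiplied by $N$.
\end{proof}

\end{document}
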